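\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\FF}{\operatorname{F}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\so}{\operatorname{so}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\idim}{\operatorname{inj\,dim}}
\newcommand{\shift}{{\sf\Sigma}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lot}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
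\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Tor-independence and the socle of the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a local ring has $r$ Tor-independent modules of infinite projective dimension, then its top Koszul homology is $r$-fold decomposable in a derived sense. If the ring is Gorenstein and not complete intersection, that homology is even $(r+1)$-fold decomposable. This yields sharp conditions on the socle of a ring under which $\Tor$ and $\Ext$ vanish only for trivial reasons, and new cases of the conjectures of Auslander--Reiten and of Tachikawa. The results are deduced from theorems on DG modules over local DG algebras.
\end{abstract}

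\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring. We study what the ring must look like when $\Tor$ of finite modules vanishes for non-trivial reasons, that is, when the following implication fails:
\begin{equation}\tag{$*$}
\Tor^R_i(M,N)=0\text{ for }i\gg0\implies \pdim_RM<\infty\text{ or }\pdim_RN<\infty\,.
\end{equation}
Any counterexample to the commutative conjectures of Auslander--Reiten and of Tachikawa involves such vanishing; see \cite{ABS,AINS2}.

Property $(*)$ holds for Golod rings, by Huneke and Wiegand \cite{HW} and Jorgensen \cite{Jo}, and for trivial extensions by $k$, by Nasseh and Yoshino \cite{NY}. Avramov, Iyengar, Nasseh, and Sather-Wagstaff \cite{AINS1} explained both results by proving $(*)$ when the Koszul complex of $R$ is quasi-isomorphic to a trivial extension $A\ltimes W$ by a non-zero $k$-vector space. That hypothesis concerns the whole DG algebra, and it excludes all Gorenstein rings of codepth at least two. In another direction, Gerko \cite{Ge} showed that $r$ Tor-independent non-free modules over an artinian ring force $\fm^r\ne0$. Altmann and Sather-Wagstaff \cite{AS} bounded $r$ by the codepth $c=\edim R-\depth R$.

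We show that a single invariant governs these results. The \emph{socle order} $\so R$ measures how decomposable the top Koszul homology of $R$ is; see \ref{ch:order}. Theorem~\ref{th:local} states that $r$ Tor-independent modules of infinite projective dimension satisfy
\[
r\le\so R\le c\,,
\]
that $\so R=c$ characterizes complete intersections, and that $r<\so R$ for all other Gorenstein rings.

The consequences are easiest to state when $R$ is artinian, say $R=P/I$ with $(P,\fp)$ regular and $I\subseteq\fp^v$, $v\ge2$. By Corollary~\ref{co:socle}:
\begin{enumerate}[\quad\rm(1)]
\item If one socle element lies outside $\fm^{2v-2}$, then $(*)$ holds.
\item If $R$ is Gorenstein, $\edim R\ge3$, and $\fm^{3v-3}=0$, then $(*)$ holds.
\item If one socle element lies outside $\fm^{3v-3}$, then $R$ satisfies Tachikawa's conjecture, even with vanishing assumed only in high degrees.
\end{enumerate}
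The exponents in (1) and (2) are optimal. For comparison, L\"ofwall \cite{Lo} needs all of $\fm^{2v-2}$ to vanish to show that $R$ is Golod. The compressed Gorenstein rings of Rossi and \c Sega \cite{RS} have $\fm^{2v}=0$. Statements (2) and (3) extend results for $\fm^3=0$ in \cite{ABS,HSV}. We do not settle either conjecture in general; what we obtain are restrictions on possible counterexamples.

The work is done for DG modules, in Theorems \ref{th:factor} and \ref{th:border}. The starting point is the observation, used for rings in \cite{HSV}, that a high syzygy contains the socle of the free module in which it lies.

\section{Derived powers of maximal ideals}

Throughout this section and the next, $(B,\fn,k)$ is a local DG algebra. Unadorned $\otimes$ denotes the derived tensor product over $B$, and $\Hom$ denotes morphisms in the derived category. Further conventions are collected in the appendix.

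\begin{chunk}\label{ch:filtration}
For a DG module $X$ and $r\ge0$, multiplication defines a morphism
\[
\mu^r_X\colon\fn^{\otimes r}\otimes X\lra X\,.
\]
Let $\FF^r\HH(X)$ be the image of $\HH(\mu^r_X)$. This is a descending filtration of $\HH(X)$, preserved by quasi-isomorphisms of local DG algebras. For $X=B$ it is the analogue of the filtration that defines the Toomer invariant in rational homotopy theory; see \cite{FHT}.

A \emph{socle class} of $X$ is an element $\HH(\zeta)(1)\in\HH_j(X)$, where $\zeta\colon\shift^jk\to X$ is a morphism in the derived category.
\end{chunk}

\begin{lemma}\label{le:filtration}
Let $X$ be a DG $B$-module.
\begin{enumerate}[\quad\rm(1)]
\item If $\fa$ is a DG ideal and $\fn\to B$ factors through $\fa\to B$ in the derived category, then $\FF^r\HH(X)$ lies in the image of $\HH(\fa^rX)\to\HH(X)$.
\item If $\HH_0(B)=k$, then $\FF^r\HH_j(B)=0$ for $j<r$, and $\FF^r\HH_r(B)=\HH_1(B)^r$.
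\item If $z\in\FF^r\HH_j(X)\smallsetminus\FF^{r+1}\HH_j(X)$, then there is a morphism $\varphi\colon\fn^{\otimes r}\otimes X\to\shift^jk$ such that $\HH_j(\varphi)=\lambda\circ\HH_j(\mu^r_X)$, where $\lambda\colon\FF^r\HH_j(X)\to k$ is additive and $\lambda(z)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $\mu^r_X$ factors through $\fa^{\otimes r}\otimes X\to\fa^rX$.

(2) Here $\HH(\fn)=\HH_{\ge1}(B)$. Thus $\fn^{\otimes r}$ has no homology in degrees below $r$, and its homology in degree $r$ is $\HH_1(B)\otimes_k\cdots\otimes_k\HH_1(B)$.

(3) Set $Y=\fn^{\otimes r}\otimes X$ and consider the exact sequence
\[
\HH_j(\fn\otimes Y)\lra\HH_j(Y)\lra\HH_j(k\otimes Y)\,.
\]
It shows that $\FF^r\HH_j(X)/\FF^{r+1}\HH_j(X)$ is a quotient of a subspace of the $k$-vector space $\HH_j(k\otimes Y)$. Choose a linear form $\lambda$ on that quotient with $\lambda(z)=1$, lift it to the subspace, and extend it to $\HH_j(k\otimes Y)$. By \ref{ch:basic}(3), the extension is induced by a morphism $k\otimes Y\to\shift^jk$. Compose it with $Y\to k\otimes Y$.
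\end{proof}

\begin{example}\label{ex:trivial}
Let $B=A\ltimes W$, where $A$ is local and acts through $k$ on a non-negative complex $W$ with $\HH(W)\ne0$. A cycle $w\in W$ that is not a boundary spans a DG submodule annihilated by $\fn$, so it gives a socle class. One has $\fn^2\subseteq A$, and $B=A\oplus W$ as complexes. By Lemma~\ref{le:filtration}(1), that class is not in $\FF^2\HH(B)$.
\end{example}

\section{Tor-independent DG modules}

In this section $r\ge1$, and $M_1,\dots,M_r$ are DG $B$-modules whose homology is bounded below and degreewise finite. For $I\subseteq\{1,\dots,r\}$ set $M_I=\bigotimes_{i\in I}M_i$.

We say that $M_1,\dots,M_r$ are \emph{Tor-independent relative to} a DG module $X$ if there is an integer $u$ such that
\[
\sup(M_I\otimes X)\le u\quad\text{for every }I\ne\varnothing\,.
\]
When $X=B$ we call them \emph{Tor-independent}. This is an asymptotic form of the strong Tor-independence of \cite{Ge}.

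\begin{theorem}\label{th:factor}
Assume that $M_1,\dots,M_r$ are Tor-independent relative to $X$, and that none of them is perfect.

Then every morphism $\zeta\colon\shift^jk\to X$ factors through $\mu^r_X$. In particular, all socle classes of $X$ lie in $\FF^r\HH(X)$.
\end{theorem}

The second theorem describes the borderline case. The syzygies $\Omega^{s+1}M$ are defined in \ref{ch:syzygy}, and $\preccurlyeq$ denotes coefficientwise inequality of series.

\begin{theorem}\label{th:border}
In the setting of Theorem~\emph{\ref{th:factor}}, assume that $\HH(X)$ is bounded and degreewise finite, and that some socle class $z\in\HH_j(X)$ is not in $\FF^{r+1}\HH(X)$.
\begin{enumerate}[\quad\rm(1)]
\item If integers $s_i\ge0$ satisfy $s_i>u-j$ and $\beta_{s_i}(M_i)\ne0$, then a direct sum of $\prod_i\beta_{s_i}(M_i)$ copies of $\shift^jk$ is a direct summand of
\[
\Omega^{s_1+1}M_1\otimes\cdots\otimes\Omega^{s_r+1}M_r\otimes X\,.
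\]
\item With $\nu_n=\rank_k\Hom(\shift^nk,X)$, one has
\[
\PP^B_k(t)\preccurlyeq\frac{\sum_n\nu_nt^{j-n}}{(1-t)^r}\,.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:dg}
Assume that $B$ has a socle class outside $\FF^2\HH(B)$. If $\HH(M)$ and $\HH(N)$ are bounded and degreewise finite and $\Tor^B(M,N)$ is bounded, then $M$ or $N$ is perfect. \qed
\end{corollary}

This is the case $r=2$, $X=B$ of Theorem~\ref{th:factor}. In view of Example~\ref{ex:trivial}, it contains \cite[Theorem~3.2]{AINS1}.

Both theorems are proved by comparing a tensor product of syzygies with the corresponding product of truncated resolutions.

\begin{chunk}\label{ch:syzygy}
Let $E$ be a minimal semifree resolution of $M$; see \ref{ch:minimal}. The basis elements of degree at most $s$ span a finite semifree DG submodule $E^{\le s}$. Set
\[
\Omega^{s+1}M=\shift^{-s-1}(E/E^{\le s})\,.
\]
There is then an exact triangle
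\[
\shift^s\Omega^{s+1}M\lra E^{\le s}\lra M\lra
\]
whose first arrow is given by a component of the differential of $E$. As $E$ is minimal, its composition with the projection $E^{\le s}\to\shift^sB^{\beta_s(M)}$ factors through $\shift^s\fn^{\beta_s(M)}$.

Given integers $s_1,\dots,s_r\ge0$, write $Z_i\to G_i\to M_i$ for the triangle associated with $M_i$ and $s_i$, and set
\[
s=\sum_is_i\,,\qquad b=\prod_i\beta_{s_i}(M_i)\,,\qquad Z=\bigotimes_iZ_i\,,\qquad G=\bigotimes_iG_i\,.
\]
Taking tensor products, we get morphisms
\begin{equation}\label{eq:string}
Z\otimes X\xrightarrow{\ \iota\ }G\otimes X\xrightarrow{\ \pi\ }\shift^sX^b
\end{equation}
such that $\pi\iota$ factors through $\shift^s(\mu^r_X)^b$.
\end{chunk}

\begin{lemma}\label{le:compare}
If $M_1,\dots,M_r$ are Tor-independent relative to $X$, then the following hold.
\begin{enumerate}[\quad\rm(1)]
\item The map $\Hom(\shift^nk,\iota)$ is bijective for $n>u+s-\min_is_i$.
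\item The map $\Hom(\shift^nk,\pi)$ is surjective for every $n$, and
\[
\Hom(\shift^nk,G\otimes X)\cong\bigoplus_g\Hom(\shift^{n-|g|}k,X)\,,
\]
where $g$ runs through the basis of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $Z_l$ by $G_l$ one factor at a time expresses $\iota$ as a composition of $r$ morphisms, with cones
\[
C_l=Z_1\otimes\cdots\otimes Z_{l-1}\otimes M_l\otimes G_{l+1}\otimes\cdots\otimes G_r\otimes X\,.
\]
For every DG module $Y$ one has $\sup(G_i\otimes Y)\le s_i+\sup Y$. Since $s_i\ge0$, the triangle $Z_i\to G_i\to M_i$ then gives
\[
\sup(Z_i\otimes Y)\le s_i+\max\{\sup Y,\ \sup(M_i\otimes Y)\}\,.
\]
Repeated use of these inequalities yields
\[
\sup C_l\le s-s_l+\max_{I\ni l}\,\sup(M_I\otimes X)\le s-s_l+u\,.
\]
By \ref{ch:basic}(1), both $\Hom(\shift^nk,C_l)$ and $\Hom(\shift^{n+1}k,C_l)$ vanish in the stated range. The assertion follows.

(2) Let $G^*$ be the $B$-dual of the finite semifree DG module $G$. There is an isomorphism, natural in $G$,
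\[
\Hom(\shift^nk,G\otimes X)\cong\Hom(\shift^nk\otimes G^*,X)\,.
\]
By minimality, $k\otimes G^*$ has zero differential, so it is the direct sum of the DG modules $\shift^{-|g|}k$. The dual of the projection $G\to\shift^sB^b$ induces the inclusion of the summands with $|g|=s$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{th:factor}}]
As $M_i$ is not perfect, we can choose $s_i\ge0$ with $s_i>u-j$ and $\beta_{s_i}(M_i)\ne0$. Lemma~\ref{le:compare}, applied with $n=s+j$, gives a morphism
\begin{equation}\label{eq:lift}
\theta\colon\shift^{s+j}k^b\lra Z\otimes X\quad\text{with}\quad\pi\iota\theta=\shift^s\zeta^b\,.
\end{equation}
Now $\pi\iota$ factors through $\shift^s(\mu^r_X)^b$, and $b\ge1$. Hence $\zeta$ factors through $\mu^r_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{th:border}}]
(1) Let $\zeta$ induce $z$, and take $\theta$ as in \eqref{eq:lift}. By Theorem~\ref{th:factor} the class $z$ lies in $\FF^r\HH(X)$, so Lemma~\ref{le:filtration}(3) provides a morphism $\varphi$. The composition
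\[
\shift^{s+j}k^b\xrightarrow{\ \theta\ }Z\otimes X\lra\shift^s(\fn^{\otimes r}\otimes X)^b\xrightarrow{\ \shift^s\varphi^b\ }\shift^{s+j}k^b
\]
induces the identity in homology, so it is an isomorphism. Thus $\shift^{s+j}k^b$ is a direct summand of $Z\otimes X$, as asserted.

(2) Fix $w\ge0$ and set $h=w+\sup X-j$. For each $i$ there are arbitrarily large integers $s_i$ with
\[
\beta_{s_i}(M_i)\ne0\quad\text{and}\quad\beta_{s_i-a}(M_i)\le\beta_{s_i}(M_i)\ \text{ for }0\le a\le h\,.
\]
Indeed, if the Betti numbers of $M_i$ are unbounded, take an index at which a new maximum is reached. Otherwise, take a large index at which their upper limit is attained.

Choose such $s_i\ge0$ with $s_i>u-j+w$, and set $n=s+j-w$. Part (1) gives the first inequality below, and Lemma~\ref{le:compare} gives the equality:
\begin{align*}
b\,\beta_w(k)&\le\rank_k\Hom(\shift^nk,Z\otimes X)\\
&=\sum_{a_1,\dots,a_r\ge0}\nu_{j-w+a_1+\cdots+a_r}\prod_i\beta_{s_i-a_i}(M_i)\\
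&\le b\sum_{a\ge0}\binom{a+r-1}{r-1}\nu_{j-w+a}\,.
\end{align*}
The last inequality holds because only terms with $\sum_ia_i\le h$ are non-zero, by \ref{ch:basic}(1). Dividing by $b$, we obtain the desired inequality for the coefficient of $t^w$.
\end{proof}

\section{Koszul complexes}

For the rest of the paper $(R,\fm,k)$ is a local ring, and we set
\[
e=\edim R\,,\qquad d=\depth R\,,\qquad c=e-d\,.
\]
We let $K$ be the Koszul complex on a minimal generating set of $\fm$. It is a local DG algebra, whose maximal ideal we call $\fn$. Its homology has finite rank over $k$, with $\HH_0(K)=k$ and $\sup K=c$. A \emph{finite complex} is a complex of $R$-modules whose total homology is a finite module.

\begin{chunk}\label{ch:koszul}
The functor $K\otimes_R-$ preserves minimal resolutions and commutes with derived tensor products. Thus it takes Tor-independent finite complexes of infinite projective dimension to Tor-independent DG $K$-modules that are not perfect.

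From $K\cong\shift^e\Hom_R(K,R)$ and adjunction one gets
\begin{equation}\label{eq:bass}
\Hom(\shift^nk,K)\cong\Ext^{e-n}_R(k,R)\,,
\end{equation}
where the morphisms on the left are taken over $K$.

Applying \ref{ch:minimal} to $K\otimes_Rk$ gives $\PP^R_k(t)\preccurlyeq(1+t)^e\PP^K_k(t)$. When $R$ is not complete intersection, the radius of convergence of $\PP^R_k(t)$ is less than $1$, by \cite[8.2.2]{Av}. The same is then true of $\PP^K_k(t)$.
\end{chunk}

\begin{chunk}\label{ch:order}
We define the \emph{socle order} of $R$ to be the number
\[
\so R=\max\{r\ge0\mid\FF^r\HH_c(K)=\HH_c(K)\}\,.
\]
Every element of $\HH_c(K)$ is a socle class, by \ref{ch:basic}(2).

The DG algebra $K$ changes by a quasi-isomorphism when $R$ is completed, or is factored by a regular element of $\fm\smallsetminus\fm^2$. Hence $\so R$ is unchanged by these operations. In particular, its computation reduces to rings of depth zero.
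\end{chunk}

\begin{proposition}\label{pr:ci}
One has $\so R\le c$, with equality if and only if $R$ is complete intersection.
\end{proposition}

\begin{proof}
Lemma~\ref{le:filtration}(2) gives $\so R\le c$, and shows that equality means $\HH_c(K)=\HH_1(K)^c$. We may assume $d=0$. By a theorem of Wiebe \cite{Wi}, one has $\HH_1(K)^e\ne0$ if and only if $R$ is an artinian complete intersection. In that case $\HH_e(K)$ has rank one, so it equals $\HH_1(K)^e$.
\end{proof}

Next we bound the socle order in terms of the equations of $R$. Write $\widehat R\cong P/I$, with $(P,\fp)$ regular and $I\subseteq\fp^2$, and fix an integer $v\ge2$ with $I\subseteq\fp^v$.

\begin{proposition}\label{pr:socle}
If $d=0$, then $\soc R\subseteq\fm^{(v-1)\so R}$.
\end{proposition}

\begin{proof}
We may assume $R=P/I$. Let $L$ be the Koszul complex of $P$ on a regular system of parameters $a_1,\dots,a_e$. It has a basis $x_S$ indexed by the subsets $S\subseteq\{1,\dots,e\}$, and $K=L/IL$.

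Following the indexing in the resolution of Eliahou and Kervaire \cite{EK}, call a monomial $a^\alpha x_S$ \emph{admissible} if $|\alpha|=v-1$ and the least index occurring in $\alpha$ or in $S$ belongs to $S$. Let $\fa$ be the $P$-submodule of $L$ spanned by $\fp^vL$ and the admissible monomials. The differential and multiplication by $\fp$ take admissible monomials into $\fp^vL$. Multiplication by $x_l$ takes them, up to sign, to admissible monomials or to zero. Thus $\fa$ is a DG ideal.

We claim that $\HH(L/\fa)=k$. Filter $L/\fa$ by the weight $|\alpha|+|S|$; this is a finite filtration by subcomplexes. The associated graded complex has a $k$-basis consisting of the non-admissible monomials with $|\alpha|\le v-1$, and it decomposes by multidegree. Multidegree zero contributes $k$.

Fix a non-zero multidegree, and let $l$ be the least index in its support. The basis elements of this multidegree are of two kinds:
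\[
l\notin S\text{ and }|\alpha|\le v-1\,;\qquad\qquad l\in S\text{ and }|\alpha|\le v-2\,.
\]
Those of the first kind span a subcomplex. The component $a^\alpha x_S\mapsto a_la^\alpha x_{S\smallsetminus\{l\}}$ of the differential maps those of the second kind bijectively onto those of the first. This summand is therefore acyclic, and the claim follows.

The inclusions $IL\subseteq\fa\subseteq\fp^{v-1}L$ give morphisms of DG algebras
\[
K\lra L/\fa\lra K/\fm^{v-1}K\,.
\]
As $L/\fa\to k$ is a quasi-isomorphism, the morphism $\fn\to L/\fa$ is zero in the derived category of $K$. Hence $\fn\to K$ factors there through $\fm^{v-1}K$.

By Lemma~\ref{le:filtration}(1), each class in $\FF^r\HH_e(K)$ is represented by a cycle in $\fm^{r(v-1)}K_e$. It remains to note that $\HH_e(K)=(\soc R)\,x_1\cdots x_e$, and that there are no boundaries in degree $e$.
\end{proof}

The last result of this section is a variant of a theorem of Anick \cite{An}.

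\begin{lemma}\label{le:diverge}
If the radius of convergence $\rho$ of $\PP^K_k(t)$ is finite, then $\rho>0$ and $\PP^K_k(\rho)=\infty$.
\end{lemma}

\begin{proof}
Write $\PP=\PP^K_k(t)=\sum_i\beta_it^i$ and $\PP^{\le s}=\sum_{i\le s}\beta_it^i$. With notation from \ref{ch:minimal}, one has $\PP=1+t\PP^K_\fn(t)\preccurlyeq1+t\,h_\fn(t)\PP$. This gives $\rho>0$.

Let $E$ be a minimal semifree resolution of $k$, and for $s\ge1$ set $Y=E/E^{\le s}$. Then $\HH_n(Y)$ is zero for $n\le s$, and is isomorphic to $\HH_{n-1}(E^{\le s})$ for $n>s$. Filtering $E^{\le s}$ by the degrees of its basis elements and using $\sup K=c$, we get
\[
h_Y(t)\preccurlyeq\varepsilon_s(t)\,,\qquad\text{where}\quad\varepsilon_s(t)=t\,h_K(t)\sum_{i=s-c}^s\beta_it^i\,.
\]
Hence $\PP-\PP^{\le s}=\PP^K_Y(t)\preccurlyeq\varepsilon_s\PP$. Since $\varepsilon_s(0)=0$, it follows that $\PP\preccurlyeq\PP^{\le s}/(1-\varepsilon_s)$.

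If $\PP$ converged at $\rho$, then $\varepsilon_s(\rho)<1$ would hold for large $s$. The same inequality would then hold at some number greater than $\rho$, and $\PP$ would converge there. This is impossible.
\end{proof}

\section{Local rings}

We keep the notation of the preceding section. All results apply, in particular, to finite $R$-modules.

\begin{theorem}\label{th:local}
If there are $r\ge1$ Tor-independent finite complexes of infinite projective dimension, then
\[
r\le\so R\le c\,.
\]
If $R$ is not complete intersection, then $\so R\le c-1$. If, in addition, $R$ is Gorenstein, then $r\le\so R-1\le c-2$.
\end{theorem}

\begin{proof}
Extend the complexes to $K$ as in \ref{ch:koszul}, and take $X=K$. All elements of $\HH_c(K)$ are socle classes, so Theorem~\ref{th:factor} gives $r\le\so R$. The upper bounds on $\so R$ come from Proposition~\ref{pr:ci}.

Assume that $R$ is Gorenstein and $r=\so R$. Then some socle class in $\HH_c(K)$ is not in $\FF^{r+1}\HH(K)$. By \eqref{eq:bass}, one has $\nu_c=1$ and $\nu_n=0$ for $n\ne c$. Theorem~\ref{th:border}(2) now yields
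\[
\PP^K_k(t)\preccurlyeq(1-t)^{-r}\,,
\]
so $R$ is complete intersection by \ref{ch:koszul}.
\end{proof}

\begin{corollary}\label{co:friendly}
Assume that one of the following conditions holds:
\begin{enumerate}[\quad\rm(a)]
\item $\so R\le1$;
\item $R$ is Gorenstein, $\so R=2$, and $c\ge3$;
\item $K$ has a socle class outside $\FF^2\HH(K)$.
\end{enumerate}
Then $(*)$ holds for all finite complexes $M$ and $N$. Also, if $\Ext^i_R(M,N)=0$ for $i\gg0$, then $\pdim_RM<\infty$ or $\idim_RN<\infty$.

In particular, $R$ satisfies the Auslander--Reiten conjecture: a finite module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i\ge1$ is free.
\end{corollary}

\begin{proof}
In case (b) the ring is not complete intersection, by Proposition~\ref{pr:ci}. Thus $(*)$ follows from Theorem~\ref{th:local} in cases (a) and (b), and from Corollary~\ref{co:dg} in case (c).

For the assertion about $\Ext$ we may assume that $R$ is complete, with dualizing complex $D$. Set $N^\dagger=\RHom_R(N,D)$. Then
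\[
\RHom_R(M,N)\simeq(M\lot_RN^\dagger)^\dagger\,.
\]
By biduality $M\lot_RN^\dagger$ has bounded homology, so $M$ or $N^\dagger$ is perfect. The second alternative means $\idim_RN<\infty$.

Finally, take $N=M\oplus R$. If $\idim_RN$ is finite, then $R$ is Gorenstein and $\idim_RM$ is finite. So $\pdim_RM$ is finite in either case, and the vanishing of $\Ext^i_R(M,R)$ for $i\ge1$ forces $M$ to be free.
\end{proof}

By Example~\ref{ex:trivial}, case (c) covers the rings in \cite[Proposition~5.2 and Theorem~5.3]{AINS1}. Conditions (a) and (b) require neither a splitting of $K$ nor a multiplicative structure on a minimal resolution.

In case (a) there is an effective statement. Its conclusion about thick subcategories is of the kind studied by Takahashi \cite{Ta}.

\begin{proposition}\label{pr:effective}
Assume $\so R=1$, and let $M$ be a finite module of infinite projective dimension.

Then $\shift^ck$ is a direct summand of $K\otimes_R\Omega^{d+2}M$ in the derived category, so $k$ lies in the thick subcategory generated by $R$ and $M$. If a finite module $N$ satisfies $\Tor^R_i(M,N)=0$ for $e+1$ consecutive values of $i\ge d+3$, then $\pdim_RN<\infty$.
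\end{proposition}

\begin{proof}
For the first assertion, apply Theorem~\ref{th:border}(1) to $K\otimes_RM$, with $r=1$, $X=K$, $j=c$, $u=e$, and $s_1=d+1$.

It follows that $\Tor^R_n(k,N)$ is a direct summand of $\HH_{n+c}(K\otimes_R\Omega^{d+2}M\lot_RN)$. This module vanishes if $\Tor^R_q(\Omega^{d+2}M,N)=0$ for $n-d\le q\le n+c$. For $n\ge d+1$ the condition reads $\Tor^R_i(M,N)=0$ for $n+2\le i\le n+e+2$.
\end{proof}

For the dualizing complex one can go one step beyond Corollary~\ref{co:friendly}(a). The next theorem gives a case of the commutative Tachikawa conjecture of \cite{ABS}.

\begin{theorem}\label{th:tachikawa}
Assume that $\so R\le2$ and that $R$ has a dualizing complex $D$. If $\Ext^i_R(D,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
\end{theorem}

\begin{proof}
Suppose that $R$ is not Gorenstein. Normalize $D$ so that $\PP^R_D(t)$ is the Bass series
\[
\operatorname{I}(t)=\sum_i\rank_k\Ext^i_R(k,R)\,t^i\,.
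\]
This is not a polynomial, so $D$ has infinite projective dimension. From $\RHom_R(D\lot_RD,D)\simeq\RHom_R(D,R)$ and biduality, we see that $D\lot_RD$ is a finite complex. Thus the pair $D,D$ is Tor-independent, and Theorem~\ref{th:local} gives $\so R=2$.

Set $\PP(t)=\PP^K_k(t)$ and $Y=K\otimes_R(D\lot_RD)$. Theorem~\ref{th:border}(2) and \eqref{eq:bass} give the first inequality below, and \ref{ch:minimal} gives the second:
\[
\PP(t)\preccurlyeq\frac{t^{-d}\operatorname{I}(t)}{(1-t)^2}
\qquad\text{and}\qquad
\operatorname{I}(t)^2=\PP^K_Y(t)\preccurlyeq h_Y(t)\PP(t)\,.
\]
As $R$ is not complete intersection, the radius of convergence $\rho$ of $\PP(t)$ is less than $1$. For $0<t<\rho$, square the first inequality and substitute the second to get
\[
\PP(t)\le\frac{t^{-2d}\,h_Y(t)}{(1-t)^4}\,.
\]
The right hand side stays bounded as $t$ tends to $\rho$. This contradicts Lemma~\ref{le:diverge}.
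\end{proof}

Proposition~\ref{pr:socle} translates the preceding results into statements about ideals. They apply to rings of positive depth through the reduction in \ref{ch:order}.

\begin{corollary}\label{co:socle}
Let $R$ be a local ring of depth zero, with $\widehat R\cong P/I$ and $I\subseteq\fp^v$ as in Proposition~\emph{\ref{pr:socle}}.
\begin{enumerate}[\quad\rm(1)]
\item If $\soc R\not\subseteq\fm^{2v-2}$, then the conclusions of Corollary~\emph{\ref{co:friendly}} hold.
\item They also hold if $R$ is Gorenstein, $e\ge3$, and $\fm^{3v-3}=0$.
\item If $\soc R\not\subseteq\fm^{3v-3}$ and a dualizing complex $D$ has $\Ext^i_R(D,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
\item If there are $r\ge1$ Tor-independent finite modules of infinite projective dimension, then $\soc R\subseteq\fm^{r(v-1)}$. When $R$ is Gorenstein and not complete intersection, $\soc R\subseteq\fm^{(r+1)(v-1)}$. \qed
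\end{enumerate}
\end{corollary}

\begin{example}
Over $R=k[a_1,\dots,a_r]/(a_1^v,\dots,a_r^v)$ the modules $R/(a_i)$ are Tor-independent of infinite projective dimension, and $\fm^{r(v-1)+1}=0$. So the first exponent in (4) is optimal. The cases $r=2$ and $r=3$ show that those in (1) and (2) are optimal as well.

Let $S$ be a graded artinian Gorenstein $k$-algebra with Hilbert function $(1,3,1)$, and set $R=S[a_1,\dots,a_{r-1}]/(a_1^2,\dots,a_{r-1}^2)$. This ring is Gorenstein and not complete intersection, with $c=r+2$ and $\fm^{r+2}=0$. The $r$ modules $R/(a_i)$ and $R\otimes_Sk$ are Tor-independent. So the Gorenstein bounds in Theorem~\ref{th:local} and in (4) are attained.
\end{example}

The hypothesis in (1) involves a single element, and leaves the rest of the ring almost unrestricted.

\begin{example}
Let $S=k[[a_4,\dots,a_e]]/J$, where $J$ is any ideal contained in the cube of the maximal ideal. Set
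\[
R=S[[a_1,a_2,a_3]]/(a_1^2a_2,\ a_2^2a_3,\ a_3^2a_1,\ a_1a_2a_4,\ \dots,\ a_1a_2a_e)\,.
\]
One can take $v=3$, and $a_1a_2a_3$ is a socle element outside $\fm^4$. Thus $R$ satisfies $(*)$, although the arbitrary ring $S$ is a retract of $R$.
\end{example}

\appendix

\section{On differential graded modules}

We record the conventions and standard facts used above. Details can be found in \cite[Sections 3, 4 and Appendix~A]{AINS1}.

\begin{chunk}
DG algebras are graded-commutative and zero in negative degrees. A DG algebra $(B,\fn,k)$ is \emph{local} if $B_0$ is a noetherian local ring with maximal ideal $\fn_0$ and residue field $k$, each $\HH_i(B)$ is a finite $B_0$-module, and $\HH_0(B)\ne0$. Here $\fn=\fn_0\oplus B_{\ge1}$. For a DG module $X$ we set $\sup X=\sup\{i\mid\HH_i(X)\ne0\}$.
\end{chunk}

\begin{chunk}\label{ch:basic}
The following hold for every DG module $X$ over a local DG algebra.
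\begin{enumerate}[\quad\rm(1)]
\item One has $\Hom(\shift^nk,X)=0$ for $n>\sup X$. Indeed, $k$ has a semifree resolution that is zero in negative degrees, and $X$ is quasi-isomorphic to a DG module that is zero in degrees above $\sup X$.
\item If $h=\sup X$ is finite, then each element of $\HH_h(X)$ annihilated by $\fn_0$ is a socle class. Indeed, the soft truncation $\tau_{\ge h}X$ is a DG submodule of $X$ that is quasi-isomorphic to $\shift^h\HH_h(X)$.
\item The DG module $k\otimes X$ is represented by a complex on which $B$ acts through $k$. It is therefore isomorphic to $\bigoplus_n\shift^n\HH_n(k\otimes X)$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{ch:minimal}
If $\HH(M)$ is bounded below and degreewise finite, then $M$ has a semifree resolution $E$ with $\partial(E)\subseteq\fn E$. Its basis is bounded below and has
\[
\beta_s(M)=\rank_k\HH_s(M\otimes k)<\infty
\]
elements of degree $s$. The DG module $M$ is perfect if and only if this basis is finite; see \cite[3.3 and 4.4]{AINS1}. One also has $\beta_s(M)=\rank_k\Hom(M,\shift^sk)$.

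The \emph{Poincar\'e series} $\PP^B_M(t)=\sum_s\beta_s(M)t^s$ satisfies $\PP^B_{M\otimes N}(t)=\PP^B_M(t)\PP^B_N(t)$. When $\HH(Y)$ has finite length, set $h_Y(t)=\sum_i\operatorname{length}\HH_i(Y)\,t^i$. Induction on the length then gives
\[
\PP^B_Y(t)\preccurlyeq h_Y(t)\PP^B_k(t)\,.
\]
\end{chunk}

\begin{thebibliography}{99}

\bibitem{AS} H.~Altmann, K.~Sather-Wagstaff, \emph{Strongly Tor-independent modules over local rings}, preprint, 2020.

\bibitem{An} D.~J.~Anick, \emph{The smallest singularity of a Hilbert series}, Math. Scand. \textbf{51} (1982), 35--44.

\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{ABS} L.~L.~Avramov, R.-O.~Buchweitz, L.~M.~\c Sega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

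\bibitem{AINS1} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, S.~Sather-Wagstaff, \emph{Homology over trivial extensions of commutative DG algebras}, Comm. Algebra \textbf{47} (2019); numbering as in the arXiv version of August 2015.

\bibitem{AINS2} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, K.~Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra \textbf{610} (2022), 463--490.

\bibitem{EK} S.~Eliahou, M.~Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

\bibitem{Ge} A.~Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

\bibitem{HSV} C.~Huneke, L.~M.~\c Sega, A.~N.~Vraciu, \emph{Vanishing of Ext and Tor over some Cohen--Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

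\bibitem{HW} C.~Huneke, R.~Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{Jo} D.~A.~Jorgensen, \emph{A generalization of the Auslander--Buchsbaum formula}, J. Pure Appl. Algebra \textbf{144} (1999), 145--155.

\bibitem{Lo} C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 291--338.

\bibitem{NY} S.~Nasseh, Y.~Yoshino, \emph{On Ext-indices of ring extensions}, J. Pure Appl. Algebra \textbf{213} (2009), 1216--1223.

\bibitem{RS} M.~E.~Rossi, L.~M.~\c Sega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014), 421--447.

\bibitem{Ta} R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. (2023).

\bibitem{Wi} H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math. Ann. \textbf{179} (1969), 257--274.

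\end{thebibliography}

\end{document}
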